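\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Qext}{Q_{\mathrm{ext}}}
\newcommand{\Qpos}{Q_{\mathrm{pos}}}
\newcommand{\Qmid}{Q_{\mathrm{mid}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
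\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bf Dissipation time and the weak Harnack inequality for kinetic
Fokker--Planck equations with rough transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study kinetic Fokker--Planck equations in which the transport velocity $b(t,v)$, like the diffusion matrix, is only bounded and measurable. Let $\tau(k)$ be the time that this transport and the Laplacian in $v$ need to halve the $L^2$ norm at spatial frequencies above $k$. We prove the weak Harnack inequality, and the Harnack inequality, under the Dini condition $\int^\infty\sqrt{\tau(k)}\,\mathrm{d}k/k<\infty$. The condition is optimal in every dimension: for each regular rate that violates it, we construct an equation for which the weak Harnack inequality fails with every exponent. For $b=v$ the result contains the theorem of J.~Guerand and C.~Imbert (2021), with the optimal exponent.
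\end{abstract}

\section{Introduction}

Let $d,n\ge1$ and let $V\subset\R^d$ be open, bounded and convex. We consider functions $f(t,x,v)$, with $x\in\R^n$ and $v\in V$, and the equation
\begin{equation}\label{e:main}
Tf=\nabla_v\cdot(A\nabla_vf)+B\cdot\nabla_vf+S,\qquad T=\partial_t+b(t,v)\cdot\nabla_x .
\end{equation}
The field $b\colon\R\times V\to\R^n$ is measurable, $A,B,S$ are measurable functions of $(t,x,v)$, $S$ is bounded, and almost everywhere
\begin{equation}\label{e:ell}
A\zeta\cdot\zeta\ge\lambda|\zeta|^2\ \text{ for all }\zeta\in\R^d,\qquad |A|\le\Lambda,\qquad|B|\le\Lambda,\qquad|b|\le1,
\end{equation}
with $\lambda,\Lambda>0$. The matrix $A$ need not be symmetric. Free transport corresponds to $n=d$, $V=B_1$ and $b=v$.

Some non-degeneracy of $b$ is needed, since for $b=0$ different positions do not interact. We measure it on the model problem
\begin{equation}\label{e:model}
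\partial_tu+i\,\xi\cdot b(t,v)\,u=\Delta_vu\ \text{ in }V,\qquad u=0\ \text{ on }\partial V .
\end{equation}
The \emph{dissipation time} $\tau(k)$ is the smallest $\tau$ such that $\|u(t_0+\tau)\|_{L^2}\le\frac12\|u(t_0)\|_{L^2}$ for all $|\xi|\ge k$, all $t_0\in\R$ and all solutions of \eqref{e:model} starting at time $t_0$. It is always bounded by a constant depending on $V$. Our assumption is that there is a non-increasing $\varrho\colon[1,\infty)\to(0,\infty)$ with
\begin{equation}\label{e:dini}
\tau(k)\le\varrho(k)^2\qquad\text{and}\qquad\int_1^\infty\varrho(k)\,\frac{\mathrm{d}k}{k}<\infty .
\end{equation}
For free transport one can take $\varrho(k)=Ck^{-1/3}$.

\subsection{Main results}

We fix a probability density $\varphi_0\in C_c^\infty(V)$ and work in the frame where
\begin{equation}\label{e:frame}
\int_Vb(t,v)\varphi_0(v)\dd v=0\quad\text{for a.e. }t.
\end{equation}
This frame is reached by a time-dependent translation in $x$, which does not change $\tau$; the bound $|b|\le1$ is then restored by a dilation in $x$. We also fix a non-empty open set $V'\Subset V$ and put
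\begin{gather*}
Q^0=(-1,0)\times B_5\times V,\\
Q_-=(-1,-\tfrac34)\times B_\omega\times V',\qquad Q_+=(-\tfrac14,0)\times B_\omega\times V'.
\end{gather*}
A constant is \emph{universal} if it depends only on $d,n,\lambda,\Lambda,V,V',\varphi_0$ and $\varrho$. A function $f$ is a \emph{super-solution} (resp.\ \emph{sub-solution}) if $f,\nabla_vf\in L^2_\loc$ and \eqref{e:main} holds with $\ge$ (resp.\ $\le$) in the sense of distributions. It is a \emph{solution} if it is both.

\begin{theorem}[Weak Harnack inequality]\label{t:main}
Assume \eqref{e:ell}, \eqref{e:dini} and \eqref{e:frame}. There are universal constants $\omega,C>0$ such that every non-negative super-solution $f$ of \eqref{e:main} in $Q^0$ satisfies
\begin{equation}\label{e:whi}
\|f\|_{L^1(Q_-)}\le\sup_{-1<t<-3/4}\int_{B_\omega\times V'}f(t)\dd x\dd v\le C\Big(\inf_{Q_+}f+\|S\|_{L^\infty(Q^0)}\Big).
\end{equation}
If $\varrho(k)=Kk^{-\gamma}$ for some $K,\gamma>0$, then moreover
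\begin{equation}\label{e:whi-p}
\|f\|_{L^{p_*,\infty}(Q_-)}\le C\Big(\inf_{Q_+}f+\|S\|_{L^\infty(Q^0)}\Big),\qquad p_*=1+\frac{2\gamma}{\gamma d+n}.
\end{equation}
\end{theorem}

The integral condition in \eqref{e:dini} cannot be weakened.

\begin{theorem}[Necessity of the Dini condition]\label{t:counter}
Let $d,n\ge1$ and $\eps\in(0,1)$. Let $\varrho>0$ be such that, for large $k$, $\varrho(k)\log k$ is non-increasing and $\varrho(k)(\log k)^2$ is non-decreasing. Assume that $\int^\infty\varrho(k)\,\mathrm{d}k/k=\infty$. Then there exist
\begin{itemize}
\item a field $b$, smooth in $v$, with $|b|\le1$, \eqref{e:frame}, and $\tau(k)\le\varrho(k)^2$ for all large $k$,
\item a scalar function $a$ with $|a-1|\le\eps$,
\item a continuous solution $0\le f\le1$ of $Tf=\nabla_v\cdot(a\nabla_vf)$ in $(-1,0)\times\R^n\times V$,
\end{itemize}
such that $f=1$ for $t\le-\frac12$, and $\inf_{Q_+}f=0$ for every choice of $\omega$ and $V'$.
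\end{theorem}

For instance, let $\varrho(k)$ equal $(\log k)^{-\alpha}$ or $(\log k)^{-1}(\log\log k)^{-\alpha}$ for large $k$. Then a weak Harnack inequality holds on the class $\tau\le\varrho^2$ if and only if $\alpha>1$.

\begin{corollary}[Harnack inequality]\label{c:harnack}
Under the assumptions of Theorem~\ref{t:main}, every non-negative solution in $Q^0$ satisfies $\sup_Kf\le C_K(\inf_{Q_+}f+\|S\|_{L^\infty(Q^0)})$ for each compact $K\subset Q_-$. The constant $C_K$ depends only on $K$ and on universal quantities.
\end{corollary}

Here are two classes of fields to which these results apply.

\begin{proposition}[Examples]\label{p:ex}
\begin{enumerate}
\item[(a)] Let $n=d$. Assume that for all $t$ the map $b(t,\cdot)$ is $\Lambda$-Lipschitz and $(b(t,v)-b(t,w))\cdot(v-w)\ge\lambda|v-w|^2$. Then $\tau(k)\le Ck^{-2/3}$, so that $p_*=1+\frac1{2d}$.
\item[(b)] Let $b=b(v)$ be H\"older continuous with some exponent $\alpha\in(0,1]$, and set
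\[
\mathsf m(\eps)=\sup_{\mu\in\R,\,|e|=1}|\{v\in V:|e\cdot b(v)-\mu|\le\eps\}|.
\]
Then $\tau(k)\le C\big(\mathsf m(k^{-\alpha/4})^{2/d}+k^{-3/4}\big)$. Hence \eqref{e:dini} holds if $\int_0^1\mathsf m(\eps)^{1/d}\,\mathrm{d}\eps/\eps<\infty$.
\end{enumerate}
\end{proposition}

\begin{remark}
Case (a) contains free and relativistic transport, and requires no regularity in time. For $b=v$ it gives the main theorem of \cite{gi}, with any $p<1+\frac1{2d}$ in place of a small exponent. Case (b) contains every H\"older field satisfying the usual condition of velocity averaging, $\mathsf m(\eps)\le K\eps^\kappa$ for some $\kappa>0$. It also contains infinitely degenerate fields such as $b(v)=\sgn(v)e^{-|v|^{-\sigma}}$ with $d=n=1$ and $0<\sigma<1$.
\end{remark}

\begin{remark}
Under \eqref{e:dini} alone, the exponent $1$ in \eqref{e:whi} is optimal. Take the last example. Solve $(T-\Delta_v)f_r=\un_{D_r}/|D_r|$ with zero initial and boundary data, where $D_r\subset Q_-$ is a box centered at $(-\frac78,0,0)$ with sides $r^2$, $r^2b(2r)$ and $r$. The mass of $f_r(t)$ is at most $1$, so $\inf_{Q_+}f_r\le C$. Testing with a cut-off function adapted to the doubled box shows that $f_r$ has integral at least $cr^2$ on that box. Thus $\|f_r\|_{L^p(Q_-)}\to\infty$ as $r\to0$ for every $p>1$.
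\end{remark}

\begin{remark}
Theorem~\ref{t:counter} concerns the whole class $\tau\le\varrho^2$. It does not say that each field violating \eqref{e:dini} gives a counterexample. The fields it uses depend on time, and we do not determine the threshold for time-independent ones.
\end{remark}

\subsection{Historical background and motivations}

\paragraph{Free transport.}
For $b=v$ and rough $A$, local boundedness is due to Pascucci and Polidoro \cite{pp}, H\"older continuity to Wang and Zhang \cite{wz}, and the Harnack inequality to Golse, Imbert, Mouhot and Vasseur \cite{gimv}. Guerand and Imbert \cite{gi} and Guerand and Mouhot \cite{gm} obtained the weak Harnack inequality with a small exponent. Dietert, Mouhot, Niebel and Zacher \cite{dmnz} reached the optimal range $p<1+\frac1{2d}$. These proofs of Harnack inequalities use the Galilean group and the kinetic dilations. Neither is available for \eqref{e:main}.

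\paragraph{General transport operators.}
The closest work is by Zhu \cite{zhu}. He proved local boundedness for $b(v)\in L^\infty\cap H^1$ with $\mathsf m(\eps)\le K\eps^\kappa$, and H\"older continuity for $b\in C^1$ with invertible differential. Dietert and Hirsch \cite{dh} treated smooth vector fields. They deduce a supremum bound and a measure-to-pointwise estimate from assumptions on the smooth model operator, which include a gain of integrability and a lower bound for the dual problem. We follow their idea of placing the hypothesis on the model operator, but \eqref{e:dini} provides no gain in the Lebesgue scale and we assume no lower bound. For stationary shear operators with constant diffusion, see Hamel and Zlato\v{s} \cite{hz}.

\paragraph{Infinitely degenerate equations.}
Kusuoka and Stroock \cite{ks} found a logarithmic threshold for the hypoellipticity of certain degenerate elliptic operators. Korobenko, Rios, Sawyer and Shen \cite{krss} adapted De Giorgi's iteration to logarithmic gains and proved local boundedness for rough elliptic equations of this type. Proposition~\ref{p:sup} below is a kinetic analogue.

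\paragraph{Enhanced dissipation.}
Equation \eqref{e:model} also describes one Fourier mode of a passive scalar in a shear flow. Its decay has been estimated for many profiles, see for instance \cite{abn,cg,wei}, and \cite{abn} relates it to hypoellipticity. Theorem~\ref{t:main} turns a decay estimate for \eqref{e:model} into a Harnack inequality for all rough diffusions.

\subsection{Expansion of positivity and duality}

As in \cite{gi}, we expand positivity by applying Kruzhkov's argument \cite{kru} to the logarithm of $f$. The covering argument that comes next in \cite{gi} needs this expansion at all scales, whereas we only have it at unit scale. We therefore apply it twice, first to $f$ and then to a solution of the adjoint equation. Pairing the two functions gives \eqref{e:whi}.

The Dini condition enters only through the local upper bound for sub-solutions. This bound rests on a Faber--Krahn inequality, which replaces the Sobolev inequality as it does for the heat equation on manifolds \cite{gri}.

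\subsection{A weak Poincar\'e inequality}

Fix convex open sets $W_1\Subset W_2\Subset W_3\Subset V$ with $\overline{V'}\cup\supp\varphi_0\subset W_1$, and let
\begin{gather*}
\Qpos=(-\tfrac9{16},-\tfrac7{16})\times B_{2\omega}\times W_1,\qquad Q_1=(-\tfrac5{16},\tfrac14)\times B_{2\omega}\times W_1,\\
\Qext=(-2,1)\times B_2\times W_2 .
\end{gather*}
Note that $Q_+\Subset Q_1$. The next statement takes the place of the weak Poincar\'e inequality of \cite{gi}.

\begin{theorem}[Weak Poincar\'e inequality]\label{t:wpi}
Assume $|b|\le1$, \eqref{e:dini} and \eqref{e:frame}. There is a universal $\omega\in(0,\frac14]$ with the following property. Let $0\le g\le M$ and $Tg\le\nabla_v\cdot H$ in $\Qext$, with $\nabla_vg,H\in L^2(\Qext)$. Then for every $\eps>0$,
\[
\Big\|\Big(g-\frac1{|\Qpos|}\int_{\Qpos}g\Big)_+\Big\|_{L^1(Q_1)}\le\eps M+C_\eps\big(\|\nabla_vg\|_{L^2(\Qext)}+\|H\|_{L^2(\Qext)}\big),
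\]
where $C_\eps$ depends only on $\eps$ and on universal quantities.
\end{theorem}

\paragraph{Two transformations.}
The field $-b(-1-t,v)$ has the same dissipation time as $b$, because its evolution operators in \eqref{e:model} are the adjoints of those of $b$. Hence, when $B=0$, the reflection $t\mapsto-1-t$ maps the adjoint equation to an equation satisfying the same assumptions.

The drift $B$ can be removed by the classical device of adding a variable $y\in(-1,1)$. If $f$ does not depend on $y$, then
\begin{equation}\label{e:lift}
\nabla_v\cdot(A\nabla_vf)+B\cdot\nabla_vf=\nabla_{v,y}\cdot(\tilde A\nabla_{v,y}f),\qquad\tilde A=\begin{pmatrix}A&0\\yB^T&\lambda+\Lambda^2/\lambda\end{pmatrix}.
\end{equation}
The matrix $\tilde A$ is bounded and has ellipticity constant $\lambda/2$. The dissipation time on $V\times(-1,1)$ is at most $\tau$, since the new evolution is the tensor product of the old one with a contraction.

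\paragraph{Organization of the article.}
Section~\ref{s:weak} contains the calculus of weak solutions and the local upper bound. Theorem~\ref{t:wpi} is proved in Section~\ref{s:wpi}, Theorem~\ref{t:main} and its corollary in Section~\ref{s:whi}, and Theorem~\ref{t:counter} in Section~\ref{s:counter}. The appendix contains the proof of Proposition~\ref{p:ex}.

\paragraph{Notation.}
Suprema and infima of measurable functions are essential ones. We write $\|\cdot\|$ for the $L^2$ norm and $|\nu|$ for the mass of a non-negative measure $\nu$. The open Euclidean $\sigma$-neighborhood of a set $K$ is $K_\sigma$. The projection $\Pi_k$ keeps the frequencies $|\xi|\ge k$ in the variable $x$. In Sections~\ref{s:weak}--\ref{s:whi} we assume \eqref{e:ell}, \eqref{e:dini} and \eqref{e:frame}, and $c,C$ denote positive universal constants.

\section{Weak solutions and local upper bound}\label{s:weak}

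\subsection{Weak solutions}

Let $\Omega=\mathcal O\times W$, where $\mathcal O\subset\R^{1+n}$ and $W\subset V$ are open.

\begin{lemma}[Chain rule and product rule]\label{l:calc}
Let $f,g,\nabla_vf,\nabla_vg\in L^2_\loc(\Omega)$.
\begin{enumerate}
\item[(i)] Assume $Tf\ge\nabla_v\cdot H_1+H_0$ with $H_1\in L^2_\loc$ and $H_0\in L^1_\loc$. If $\Phi\in C^2$ is non-decreasing and $\Phi',\Phi''$ are bounded, then
\[
T\Phi(f)\ge\nabla_v\cdot(\Phi'(f)H_1)-\Phi''(f)H_1\cdot\nabla_vf+\Phi'(f)H_0 .
\]
If moreover $f\in L^2_\loc(\mathcal O;H^1_0(W))$, $H_0,H_1\in L^2_\loc(\mathcal O;L^2(W))$ and $\Phi(0)=\Phi'(0)=0$, this inequality holds in $\mathcal O\times V$ after extension by zero.
\item[(ii)] Assume that $f,g\ge0$ and that, with the same sign in both inequalities,
\[
\pm Tf\le\nabla_v\cdot H_1+H_0,\qquad\pm Tg\le\nabla_v\cdot H_1'+H_0'+\nu .
\]
Here $H_i,H_i'\in L^2_\loc$, $\nu$ is a finite non-negative measure, and $g,H_0',H_1',\nu$ have compact support in $\Omega$. Then
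\[
\int H_1\cdot\nabla_vg+H_1'\cdot\nabla_vf\le\int(H_0g+H_0'f)+\|f\|_\infty|\nu| ,
\]
where the last term is omitted if $\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mollification in $x$ commutes with $T$, and after it $\nabla_xf\in L^2_\loc$. A further mollification in $t$ creates a commutator which tends to $0$ in $L^2_\loc$ with the second parameter. So, locally, there are functions $f_k$, of class $H^1$ in all variables, which satisfy the same inequality as $f$ with data $H_{i,k}$, and such that $f_k$, $\nabla_vf_k$ and $H_{i,k}$ converge in the spaces of the statement. The construction preserves pointwise bounds and zero boundary values on $\partial W$. It applies to $g$ as well, without increasing $|\nu|$.

For (i), test the inequality for $f_k$ with $\Phi'(f_k)\psi$, where $\psi\ge0$ is a test function, and let $k\to\infty$. In the second case $\Phi'(f_k)\psi\in H^1_0(\Omega)$ even if $\psi$ does not vanish on $\partial W$.

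For (ii), test the inequality for $f_k$ with $g_k$. Test the one for $g_k$ with smooth approximations of $f_k$, cut off away from the supports of $g_k$ and its data. Add the results, use $\int g_kTf_k+f_kTg_k=0$, and pass to the limit.
\end{proof}

Let $S=0$. To a super-solution $f$ we associate the non-negative measure
\[
\mu_f=Tf-\nabla_v\cdot(A\nabla_vf)-B\cdot\nabla_vf .
\]
If $\Phi$ is as in (i) and concave, then $\Phi(f)$ is a super-solution and
\begin{equation}\label{e:concave}
\mu_{\Phi(f)}\ge-\lambda\Phi''(f)|\nabla_vf|^2 .
\end{equation}
By approximation, $\min(f,h)$ is a super-solution for every constant $h$. Likewise, if $g$ is a sub-solution then so is $(g-h)_+$. If in addition $g\ge0$, approximating $g^2$ gives the energy estimate
\begin{equation}\label{e:cacc}
\int\chi^2|\nabla_vg|^2\le C\int g^2\big(|T\chi^2|+|\nabla_v\chi|^2+\chi^2\big),\qquad\chi\in C_c^\infty(\Omega).
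\end{equation}

\subsection{A Faber--Krahn inequality}

For $r>0$ and $\psi\in L^2(\R^{1+n}\times V)$, let $\phi=\cG_r\psi\in L^2(\R^{1+n};H^1_0(V))$ be the solution of
\[
(-T-\Delta_v+r^{-2})\phi=\psi .
\]
It is given by the Fourier transform in $x$ and Duhamel's formula for the adjoint of \eqref{e:model}. In particular $\cG_r$ commutes with $\Pi_k$. We have
\begin{gather}
\max\Big(\tfrac12\sup_t\|\phi(t)\|^2,\ \|\nabla_v\phi\|^2+r^{-2}\|\phi\|^2\Big)\le\int|\phi\psi|,\label{e:G1}\\
0\le\phi\le r^2\|\psi\|_\infty\quad\text{if }\psi\ge0,\label{e:G2}\\
\|\Pi_k\phi\|\le2\varrho(k)^2\|\psi\|\quad\text{for }k\ge1 .\label{e:G3}
\end{gather}
Indeed, \eqref{e:G1} is the energy estimate, and \eqref{e:G2} is the maximum principle (add $\eps\Delta_x$ to the diffusion and let $\eps\to0$). For $|\xi|\ge k$, the evolution \eqref{e:model} over a time $s$ has norm at most $2^{-\lfloor s/\varrho(k)^2\rfloor}$. The integral of this function over $s>0$ is $2\varrho(k)^2$, so \eqref{e:G3} follows from Young's inequality in time.

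Suppose now that
\begin{equation}\label{e:subG}
G\ge0,\qquad TG\le\nabla_v\cdot H_1+H_0+\nu ,
\end{equation}
where $G,\nabla_vG,H_0,H_1\in L^2$ and the finite measure $\nu\ge0$ all have compact support in $\R^{1+n}\times V$. For $\psi\ge0$, Lemma~\ref{l:calc}(ii) applied to $\phi$ and $G$ gives
\begin{equation}\label{e:basic}
\int G\psi\le r^{-2}\int G\phi+\big(\|\nabla_vG\|+\|H_1\|\big)\|\nabla_v\phi\|+\|H_0\|\,\|\phi\|+r^2\|\psi\|_\infty|\nu| .
\end{equation}

Define the non-decreasing function
\[
R(m)=\inf_{k\ge1}\Big(\varrho(k)+(mk^n)^{\frac1{d+2}}\Big),\qquad m>0 .
\]
For $m\le1$ we have $R(m)\le\varrho(m^{-1/(2n)})+m^{1/(2d+4)}$. Hence \eqref{e:dini} implies
\begin{equation}\label{e:sum}
\sum_{j\ge0}R(4^{-j}m)\longrightarrow0\quad\text{as }m\to0 .
\end{equation}

\begin{proposition}[Faber--Krahn inequality]\label{p:fk}
If \eqref{e:subG} holds and $|\{G>0\}|\le m$, then
\[
\|G\|^2\le CR(m)^2\Big(\|\nabla_vG\|^2+\|H_1\|^2+R(m)^2\|H_0\|^2+\|G\|_\infty|\nu|\Big),
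\]
where the last term is omitted if $\nu=0$.
\end{proposition}

\begin{proof}
Let $\phi=\cG_rG$, extended by zero in $v$, and let $N^2=\int G\phi$. Fix $k\ge1$ and put $\ell=(mk^n)^{1/(d+2)}$. Split $\phi=\Pi_k\phi+\phi_1+\phi_2$, where $\phi_1$ and $\phi_2$ are the parts of $(1-\Pi_k)\phi$ with velocity frequencies above and below $1/\ell$. By \eqref{e:G1}, Plancherel's identity and the Cauchy--Schwarz inequality,
\[
\|\phi_1\|\le\ell N,\qquad\|\phi_2\|_\infty\le C(k^n\ell^{-d})^{1/2}\sup_t\|\phi(t)\|\le Cm^{-1/2}\ell N .
\]
Together with \eqref{e:G3} this gives $N^2\le\|G\|\big(2\varrho(k)^2\|G\|+C\ell N\big)$. Optimizing in $k$, we get $N\le C_1R(m)\|G\|$ with $C_1$ independent of $r$. By \eqref{e:basic} and \eqref{e:G1},
\[
\|G\|^2\le r^{-2}N^2+N\big(\|\nabla_vG\|+\|H_1\|+r\|H_0\|\big)+r^2\|G\|_\infty|\nu| .
\]
We conclude by taking $r=2C_1R(m)$ and using Young's inequality.
\end{proof}

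\subsection{Local upper bound for sub-solutions}

\begin{proposition}[Local upper bound]\label{p:sup}
Let $g\ge0$ be a sub-solution in $\Omega$ with $S=0$, and let $K\subset\Omega$ be compact. Then $\sup_Kg\le C'\|g\|_{L^1(\Omega)}$, where $C'$ depends only on $\dist(K,\partial\Omega)$ and on universal quantities.
\end{proposition}

\begin{proof}
Fix $\sigma\in(0,1)$ with $K_{2\sigma}\Subset\Omega$. We claim that if $0<s<s+\delta\le2\sigma$, $h\ge0$ and $|\{g>h\}\cap K_{s+\delta}|\le m$, then
\begin{equation}\label{e:step}
\|(g-h)_+\|_{L^2(K_s)}\le C_2\frac{R(m)}\delta\,\|(g-h)_+\|_{L^2(K_{s+\delta})} .
\end{equation}
This is trivial if $R(m)>\delta$, provided $C_2\ge1$. Otherwise let $w=(g-h)_+$, and take a cut-off function $\chi$ between the two sets with $|\nabla_{t,x,v}\chi|\le C/\delta$. The function $G=\chi^2w$ satisfies \eqref{e:subG} with $\nu=0$,
\[
H_1=\chi^2A\nabla_vw,\qquad H_0=wT\chi^2-2\chi A\nabla_vw\cdot\nabla_v\chi+\chi^2B\cdot\nabla_vw .
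\]
By \eqref{e:cacc}, $\|\nabla_vG\|+\|H_1\|+\delta\|H_0\|\le C\delta^{-1}\|w\|_{L^2(K_{s+\delta})}$. Proposition~\ref{p:fk} then gives \eqref{e:step}.

By \eqref{e:sum}, we can fix $m_0>0$ such that the numbers $\delta_j=4C_2R(4^{-j}m_0)$ satisfy $\sum_{j\ge0}\delta_j<\sigma$. Put $\sigma_j=\sum_{i<j}\delta_i$.

\medskip\noindent\textsc{Step 1: from $L^1$ to $L^2$.}
Assume $\|g\|_{L^1(\Omega)}\le1$ and let $N_j=2^{j+1}m_0^{-1/2}$. For $h=N_j^2/4$ we have $\|\min(g,h)\|\le N_j/2$ and $|\{g>h\}|\le4^{-j}m_0$. So \eqref{e:step} yields
\[
\|g\|_{L^2(K_{\sigma+\sigma_j})}\le\tfrac12N_j+\tfrac14\|g\|_{L^2(K_{\sigma+\sigma_{j+1}})} .
\]
If $\|g\|_{L^2(K_\sigma)}\ge N_0$, it follows by induction that $\|g\|_{L^2(K_{\sigma+\sigma_j})}\ge N_j$ for all $j$. This contradicts $g\in L^2(K_{2\sigma})$. By homogeneity, $\|g\|_{L^2(K_\sigma)}\le N_0\|g\|_{L^1(\Omega)}$.

\medskip\noindent\textsc{Step 2: from $L^2$ to $L^\infty$.}
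Assume now $\|g\|_{L^2(K_\sigma)}\le\frac12m_0^{1/2}$. Let $h_j=1-2^{-j}$ and $U_j=\|(g-h_j)_+\|_{L^2(K_{\sigma-\sigma_j})}$. If $U_j\le\frac124^{-j}m_0^{1/2}$, then
\[
|\{g>h_{j+1}\}\cap K_{\sigma-\sigma_j}|\le4^{j+1}U_j^2\le4^{-j}m_0 ,
\]
and \eqref{e:step} gives $U_{j+1}\le U_j/4$. Hence $U_j\to0$ and $g\le1$ in $K$. The two steps together prove the proposition.
\end{proof}

\section{A weak Poincar\'e inequality}\label{s:wpi}

We compare velocity averages along trajectories. This combines ideas from \cite{aamn} and \cite{gm}. Since $b$ is only measurable, a trajectory is driven by an average of $b$, and we must first show that such trajectories reach enough points.

\begin{lemma}[Controllability]\label{l:control}
There are universal constants $\omega\in(0,\frac14]$ and $\Gamma$ such that, for every $y\in B_{4\omega}$, there is a function $\varphi(t,v)\ge0$ supported in $\R\times\supp\varphi_0$, equal to $\varphi_0(v)$ for $t\notin(-\frac7{16},-\frac5{16})$, and satisfying
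\[
\int\varphi(t,v)\dd v=1,\qquad\|\varphi-\varphi_0\|_{H^1(\R\times V)}\le\Gamma,\qquad\iint b\varphi\dd v\dd t=y .
\]
\end{lemma}

\begin{proof}
For a given $\Gamma$, the set of vectors $y$ obtained in this way is convex. By separation, it is enough to find, for each unit vector $e$, an admissible $\varphi$ with $\iint e\cdot b\,\varphi\ge c$.

Since $\varrho\to0$ at infinity, we can fix $k$ such that $\tau_0=\varrho(k)^2$ satisfies $\tau_0\le\frac18$ and $\tau_0\|\Delta\varphi_0\|\le\frac14\|\varphi_0\|$. Let $t_0=-\frac7{16}$ and $I=(t_0,t_0+\tau_0)$. Let $u$ solve \eqref{e:model} with $\xi=ke$ and $u(t_0)=\varphi_0$. Then $|u|\le\|\varphi_0\|_\infty$, because $|u|$ is a sub-solution of the heat equation. Also $\|u\|_{H^1(I\times V)}\le C$, because $u$ solves the heat equation with a bounded source and initial datum in $H^1_0$. We have
\[
\frac{\mathrm d}{\mathrm dt}\re\int u\varphi_0=\re\int u\Delta\varphi_0+k\int e\cdot b\,(\im u)\,\varphi_0 .
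\]
Over $I$, the quantity $\re\int u\varphi_0$ drops from $\|\varphi_0\|^2$ to at most half of this value. Therefore
\[
-\int_I\int e\cdot b\,(\im u)\,\varphi_0\ge\frac{\|\varphi_0\|^2}{4k} .
\]
The integrand is bounded. So half of this lower bound remains if we insert a suitable universal cut-off function $\zeta\in C_c^\infty(I)$ with values in $[0,1]$. By \eqref{e:frame}, the function
\[
\varphi=\varphi_0\Big(1-\frac{\zeta(t)}{2\|\varphi_0\|_\infty}\Big(\im u-\int(\im u)\,\varphi_0\dd v\Big)\Big)
\]
has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wpi}]
Let $\cE=\|\nabla_vg\|_{L^2(\Qext)}+\|H\|_{L^2(\Qext)}$. For $\delta<\frac12$, a superscript $\delta$ denotes convolution in $x$ with a mollifier $\eta_\delta$ supported in $B_\delta$.

\medskip\noindent\textsc{Step 1: $g$ is close to $g^\delta$.}
Let $\chi\in C_c^\infty(\Qext)$ be a cut-off function equal to $1$ on $(-1,\frac12)\times B_1\times W_1$, and let $G=\chi g$. Then \eqref{e:subG} holds with $\nu=0$, $H_1=\chi H$ and $H_0=gT\chi-H\cdot\nabla_v\chi$. For $r\le1$, put $P=r^{-2}\cG_r^*G$. By \eqref{e:G1}--\eqref{e:G3} and duality,
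\[
P\ge0,\qquad\int P\le\int G,\qquad\|P\|\le CM,\qquad\|\Pi_kP\|\le Cr^{-2}\varrho(k)^2M .
\]
By \eqref{e:G1} we have $\|\nabla_v\phi\|\le r\|\psi\|$ and $\|\phi\|\le r^2\|\psi\|$ in \eqref{e:basic}. Taking $\psi=(G-P)_+$ gives $\|(G-P)_+\|\le Cr(M+\cE)$. The function $(G-P)_+$ is supported in $\Qext$, and $\int(G-P)\ge0$. Hence
\[
\|G-P\|_{L^1}\le2\|(G-P)_+\|_{L^1}\le Cr(M+\cE).
\]
Plancherel's identity gives $\|P-P^\delta\|\le C(r^{-2}\varrho(k)^2+k\delta)M$. Given $\eps'>0$, we choose $r$, then $k$, then $\delta$, and obtain
\begin{equation}\label{e:compact}
\|g-g^\delta\|_{L^1(\Qpos\cup Q_1)}\le\eps'M+C\cE ,
\end{equation}
with $\delta$ depending only on $\eps'$ and on universal quantities.

\medskip\noindent\textsc{Step 2: comparison of averages.}
Let $\bar g(t,x)=\int g^\delta\varphi_0\dd v$, and let $\cE(t)$ be the sum of the norms of $\nabla_vg(t)$ and $H(t)$ in $L^2(B_2\times W_2)$. By the Poincar\'e inequality in $W_1$, for $|x|<1$,
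\begin{equation}\label{e:pv}
\|(g^\delta-\bar g)(t,x,\cdot)\|_{L^2(W_1)}+\|\nabla_x(g^\delta-\bar g)(t,x,\cdot)\|_{L^2(W_1)}+\|H^\delta(t,x,\cdot)\|_{L^2(W_1)}\le C_\delta\,\cE(t).
\end{equation}
Given $x_\pm\in B_{2\omega}$, take $\varphi$ from Lemma~\ref{l:control} with $y=x_+-x_-$. Let $X(t)=x_-+\int_{-1}^t\int b\varphi$. This curve stays in $B_1$. It equals $x_-$ for $t\le-\frac7{16}$ and $x_+$ for $t\ge-\frac5{16}$.

Test $Tg\le\nabla_v\cdot H$ with $\eta_\delta(X(t)-x)\varphi(t,v)$ times a non-negative function of $t$. In the sense of distributions,
\[
\frac{\mathrm d}{\mathrm dt}\int g^\delta\varphi\dd v\le\int\Big((\dot X-b)\cdot\nabla_xg^\delta\,\varphi+g^\delta\partial_t\varphi-H^\delta\cdot\nabla_v\varphi\Big)\dd v ,
\]
where all functions are evaluated at $(t,X(t),v)$. Both $(\dot X-b)\varphi$ and $\partial_t\varphi$ have zero integral in $v$. So $g^\delta$ can be replaced with $g^\delta-\bar g$ on the right-hand side. By \eqref{e:pv}, this side has norm at most $C_\delta\cE$ in $L^1(-2,1)$. Therefore
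\[
\bar g(t_+,x_+)\le\bar g(t_-,x_-)+C_\delta\cE
\]
for a.e.\ $t_-\in(-\frac9{16},-\frac7{16})$ and $t_+\in(-\frac5{16},\frac14)$. We average over $(t_-,x_-)$ and use \eqref{e:pv} again to get
\[
\Big\|\Big(g^\delta-\frac1{|\Qpos|}\int_{\Qpos}g^\delta\Big)_+\Big\|_{L^1(Q_1)}\le C_\delta\cE .
\]
Together with \eqref{e:compact} for $\eps'=c\eps$, this proves the theorem.
\end{proof}

\section{The weak Harnack inequality}\label{s:whi}

\begin{lemma}[Expansion of positivity]\label{l:pop}
Let $\alpha\in(0,1)$ and let $K\subset Q_1$ be compact. There is $\ell_0>0$, depending only on $\alpha$, $K$ and universal quantities, with the following property. If $f\ge0$ is a super-solution in $\R\times B_3\times W_3$ with $B=0$ and $S=0$, and if $|\{f\ge1\}\cap\Qpos|\ge\alpha|\Qpos|$, then $f\ge\ell_0$ a.e.\ in $K$.
\end{lemma}

\begin{proof}
For $M\ge1$ let $g=\big(-\log(f+e^{-M})\big)_+$. Then $0\le g\le M$, and the mean of $g$ over $\Qpos$ is at most $(1-\alpha)M$. We apply Lemma~\ref{l:calc}(i) to the logarithm, and then to concave approximations of $\min(\cdot,0)$. This gives
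\[
Tg+\lambda|\nabla_vg|^2\le\nabla_v\cdot(A\nabla_vg).
\]
Testing with the square of a cut-off function, we get $\|\nabla_vg\|^2_{L^2(\Qext)}\le CM$. Proposition~\ref{p:sup} and Theorem~\ref{t:wpi} yield
\[
\sup_K\big(g-(1-\alpha)M\big)_+\le C_K\big(\eps M+C_\eps\sqrt M\big).
\]
Choose $\eps$ and then $M$ so that the right-hand side is at most $\alpha M/2$. Then $f\ge e^{-(1-\alpha/2)M}-e^{-M}>0$ in $K$.
\end{proof}

Let $Q_1^*$ be the image of $Q_1$ under $t\mapsto-1-t$. This reflection preserves $\Qpos$ and exchanges $Q_+$ and $Q_-$. We fix an open cylinder $U=J\times U'$, where $J$ is a time interval, such that $Q_-\Subset U\Subset Q_1^*$.

\begin{lemma}[Mass estimates]\label{l:mass}
Let $f\ge0$ be a super-solution in $\R\times B_5\times V$ with $S=0$ and $\inf_{Q_+}f\le1$. Then every super-solution $F$ of the same equation with $0\le F\le f$ satisfies
\[
\sup_{t\in J}\int_{U'}F(t)\dd x\dd v+\mu_F(U)\le C .
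\]
\end{lemma}

\begin{proof}
By \eqref{e:lift} we may assume $B=0$. Indeed, adding the variable $y$ turns $\mu_F$ into $\mu_F\otimes\mathrm dy$. Lemma~\ref{l:control} remains true with the same $\omega$ if $\varphi_0$ and $\varphi$ are multiplied by a fixed probability density in $y$.

\medskip\noindent\textsc{Step 1: a set where $f$ is bounded.}
Fix a non-empty open cylinder $\Qmid\Subset\Qpos$. There is a universal $M_0$ such that $E=\{f<M_0\}\cap\Qmid$ satisfies $|E|\ge\frac12|\Qmid|$. Otherwise Lemma~\ref{l:pop}, applied to $f/M_0$, would give $f\ge\ell_0M_0>1$ in $Q_+$.

\medskip\noindent\textsc{Step 2: an adjoint solution.}
Extend $A$ by $\lambda I$ for $|x|\ge5$. Let $\phi$ solve
\[
-T\phi=\nabla_v\cdot(A^T\nabla_v\phi)+\un_E\quad\text{in }\R^{1+n}\times W_3,
\]
with $\phi=0$ for $t\ge0$ and on $\partial W_3$. Such a solution is obtained by adding $\eps\Delta_x\phi$ to the right-hand side and taking a weak limit. It satisfies $0\le\phi\le1$ and $\lambda\|\nabla_v\phi\|^2\le\int_E\phi$. Testing with a cut-off function between $\Qmid$ and $\Qpos$ gives
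\[
|E|\le C\int_{\Qpos}\phi+C\Big(\int_{\Qpos}\phi\Big)^{1/2}.
\]
Hence $\int_{\Qpos}\phi\ge c$. Since $\phi\le1$, it follows that $|\{\phi\ge c'\}\cap\Qpos|\ge c'$ for a universal $c'>0$. Lemma~\ref{l:pop} applies to $\phi(-1-t,x,v)/c'$ and shows that
\begin{equation}\label{e:phi}
\phi\ge c\quad\text{on a fixed neighborhood of }\overline U .
\end{equation}
Extend $\phi$ by zero to $v\in V$. We use the last part of Lemma~\ref{l:calc}(i), with convex functions $\Phi$ approximating the positive part and $0\le\Phi'\le1$. It gives $-T\phi\le\nabla_v\cdot(A^T\nabla_v\phi)+\un_E$ in $\R^{1+n}\times V$.

\medskip\noindent\textsc{Step 3: pairing.}
Let $\zeta(t,x)=\zeta_1(t)\zeta_2(|x|-t)$, where $\zeta_1,\zeta_2$ are Lipschitz with values in $[0,1]$. We take $\zeta_1$ non-decreasing and zero on $(-\infty,-2]$. We take $\zeta_2$ non-increasing, equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. Since $|b|\le1$, we have $T\zeta\ge\zeta_1'\zeta_2\ge0$. Moreover $\zeta_2=1$ on $Q_1^*$, and $\phi\zeta$ has compact support in $\R\times B_5\times V$.

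Let $\psi$ be a test function with $0\le\psi\le\phi\zeta$. The function $g=\phi\zeta-\psi\ge0$ satisfies
\[
-Tg\le\nabla_v\cdot(\zeta A^T\nabla_v\phi)+\zeta\un_E-\phi T\zeta+T\psi ,
\]
while $-TF\le-\nabla_v\cdot(A\nabla_vF)$. We apply Lemma~\ref{l:calc}(ii). The two terms containing $\nabla_v\phi$ cancel, and we are left with
\[
\int\psi\dd\mu_F+\int F\phi\,\zeta_1'\zeta_2\le\int_EF\le M_0|\Qmid| .
\]
We now use \eqref{e:phi}. Taking $\psi=0$ and letting $\zeta_1'$ range over bounded probability densities on $J$ bounds the first term of the statement. Taking $\zeta_1=1$ on $[-\frac32,\infty)$ and $\psi=c$ on $U$ bounds the second one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\textsc{Step 1: reductions and proof of \eqref{e:whi}.}
Replacing $f$ with $f+(t+1)\|S\|_\infty$, we may assume $S=0$. By homogeneity we may assume $\inf_{Q_+}f\le1$ and look for universal bounds. By truncation and monotone convergence we may assume $f\le L$ for some constant $L$.

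Estimate \eqref{e:cacc} for $L-f$ shows that $\nabla_vf$ is square integrable up to $t=-1$ and $t=0$, locally in $(x,v)$. Indeed, $\int|T\chi^2|$ stays bounded when the cut-off in time becomes sharp. Extend $f$ by $0$ for $t\le-1$ and by $L$ for $t\ge0$, and extend $A,B$ so that \eqref{e:ell} holds. The result is a super-solution in $\R\times B_5\times V$. To see this, multiply $f\ge0$ by increasing cut-off functions of $t$ near $t=-1$, multiply $f-L\le0$ by decreasing ones near $t=0$, and pass to the limit. Lemma~\ref{l:mass} with $F=f$ now gives \eqref{e:whi}, and also $\int_Uf\le C$.

\medskip\noindent\textsc{Step 2: an inequality between level sets.}
Let $\varrho(k)=Kk^{-\gamma}$. Then
\[
R(m)^2\le Cm^\beta\quad\text{for }m\le|U|,\qquad\beta=\frac{2\gamma}{\gamma(d+2)+n},\qquad p_*=\frac1{1-\beta}.
\]
Let $\Theta$ be smooth and non-decreasing, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Let $\Psi$ be smooth, concave, non-decreasing and constant on $[2,\infty)$, with $\Psi(0)=0$ and $\Psi''\le-1-|\Theta''|$ on $[0,1]$. For $h\ge1$ set
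\[
g=\Theta(f/h),\qquad F_1=h\Psi(f/h),\qquad F_2=F_1+hg .
\]
Both $F_1$ and $F_2$ are super-solutions between $0$ and $Cf$. So Lemma~\ref{l:mass} gives $\mu_{F_i}(U)\le C$. By \eqref{e:concave} applied to $F_1$, and since $hg=F_2-F_1$,
\[
\|\nabla_vg\|^2_{L^2(U)}\le\frac Ch,\qquad Tg\le\nabla_v\cdot(A\nabla_vg)+B\cdot\nabla_vg+\frac{\mu_{F_2}}h .
\]
Fix $\sigma\in(0,1)$ with $(Q_-)_{2\sigma}\subset U$, and let $m(h,s)=|\{f>h\}\cap(Q_-)_s|$. For $0<s<s+\delta\le2\sigma$, let $\chi$ be a cut-off function between $(Q_-)_s$ and $(Q_-)_{s+\delta}$, and write $m'=m(h/2,s+\delta)$. The function $G=\chi g$ satisfies \eqref{e:subG} with $|\{G>0\}|\le m'$ and
\[
\|\nabla_vG\|^2+\|H_1\|^2+\delta^2\|H_0\|^2+|\nu|\le C\Big(\frac1h+\frac{m'}{\delta^2}\Big).
\]
Proposition~\ref{p:fk} yields
\begin{equation}\label{e:levels}
m(h,s)\le C(m')^\beta\Big(1+\frac{(m')^\beta}{\delta^2}\Big)\Big(\frac1h+\frac{m'}{\delta^2}\Big).
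\end{equation}

\medskip\noindent\textsc{Step 3: iteration.}
Since $m'\le C/h$, the choice $s=\delta=\sigma$ gives $m(h,\sigma)\le Ch^{-1-\beta}$. Next take $\delta_j=c\,2^{-\beta j/2}$ with $\sum_{j\ge0}\delta_j<\sigma$, and let $m_j=m(2^j,\sigma-\sum_{i<j}\delta_i)$. The previous bound implies $m_j\delta_j^{-2}\le C2^{-j}$ and $m_j^\beta\delta_j^{-2}\le C$. So \eqref{e:levels} becomes $m_{j+1}\le C2^{-j}m_j^\beta$. The numbers $a_j=2^{jp_*}m_j$ thus satisfy $a_{j+1}\le Ca_j^\beta$. As $\beta<1$, they are bounded by a universal constant. This is \eqref{e:whi-p}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:harnack}]
Apply Proposition~\ref{p:sup} in $Q_-$ to $(f-(t+1)\|S\|_\infty)_+$, and then use \eqref{e:whi}.
\end{proof}

\section{Necessity of the Dini condition}\label{s:counter}

We use the reversed time $s=-t$ and write $y=v_1$. We construct coefficients $\tilde b(s,y)$ and $a(s,x,y)$, and study the diffusion
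\begin{equation}\label{e:sde}
\mathrm dX_s=\tilde b(s,Y_s)\dd s,\qquad\mathrm dY_s=\partial_ya(s,X_s,Y_s)\dd s+\sqrt{2a(s,X_s,Y_s)}\dd\mathsf W_s ,
\end{equation}
where $\mathsf W$ is a real Brownian motion.

The field $\tilde b$ is a sum of short kicks. Some of them produce the required dissipation, while leaving $X$ close to a sparse set. The others record in $X$ one bit of information about $Y$. The coefficient $a$ reads this bit and uses it to push $Y$ to the right. The total push is comparable to $\int^\infty\varrho(k)\,\mathrm dk/k$, so it is infinite.

In this section, constants may depend on $n$, $\eps$ and $\varrho$. All indices called levels are at least $j_0$, and $j_0$ is chosen large, after all other parameters.

\subsection{Construction of the coefficients}

\paragraph{Scales.}
Let $F_j=2^j$. Let $r_j$ be the largest power of $2$ not exceeding $c_0\varrho(e^{2F_j})$, and let $\theta_j=r_j^2$. The constant $c_0\le\frac12$ is chosen so that $F_jr_j\le1$. The assumptions on $\varrho$ give
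\begin{equation}\label{e:scales}
\frac{\theta_j}{\theta_{j+1}}\in\{4,16\},\qquad cF_j^{-4}\le\theta_j\le F_j^{-2},\qquad\sum_jF_jr_j=\infty .
\end{equation}

\paragraph{Two periodic media.}
Let $\beta(y)=0$ on $[0,\frac12)+\Z$ and $\beta(y)=1$ elsewhere. For $\iota\in\{0,1\}$, choose a smooth $1$-periodic function $\chi_\iota$ with zero mean, such that $|\chi_\iota'|\le\eps/2$ and $\chi_\iota\ge2c_1>0$ on $\{\beta=\iota\}$. Put $a_\iota=1/(1+\chi_\iota')$. Then $|a_\iota-1|\le\eps$, and $y+\chi_\iota(y)$ is harmonic for $\mathcal L_\iota=\partial_y(a_\iota\partial_y)$. The semigroup of $\mathcal L_\iota$ on the circle converges uniformly to the mean. So we can fix $M$ with
\begin{equation}\label{e:mix}
\|e^{(M^2/4)\mathcal L_\iota}\chi_\iota\|_\infty\le c_1,\qquad\iota=0,1 .
\end{equation}
We set $\ell_j=r_j/M$.

\paragraph{A small set of translations.}
The next lemma is the random argument of Alon and Roichman \cite{ar}, in an abelian setting.

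\begin{lemma}\label{l:ar}
There is an integer $C_3$ such that, with $N_j=C_3F_j$, one can find $g_{j,1},\dots,g_{j,N_j}\in\R^n$ satisfying $|g_{j,m}|\le Ce^{-F_j}$ and
\[
\Big|\frac1{N_j}\sum_me^{-i\xi\cdot g_{j,m}}\Big|\le\frac1{10}\qquad\text{for }e^{F_j}\le|\xi|\le e^{2F_j}.
\]
\end{lemma}

\begin{proof}
Draw the vectors independently and uniformly in the cube $30\sqrt n\,e^{-F_j}[-1,1]^n$. For $|\xi|\ge e^{F_j}$, the expectation of the average has modulus at most $\frac1{30}$. By Hoeffding's inequality, the average deviates from it by more than $\frac1{30}$ with probability at most $4e^{-cN_j}$. The annulus has a $1$-net with at most $Ce^{2nF_j}$ points, and the average is $Ce^{-F_j}$-Lipschitz in $\xi$. A union bound concludes for $C_3$ large.
\end{proof}

Fix a power of two $\eta\le1$ so small that $2\eta\log\big(e(1+C_3/\eta)\big)+\eta\le\frac1{10}$. Let
\[
s_j=\eta F_j\theta_j ,\qquad\text{so that}\qquad s_{j+1}\le s_j/2\quad\text{and}\quad s_j\le r_j .
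\]
\emph{Stage $j$} is the interval $(s_{j+1},s_j]$. Its endpoints are multiples of $\theta_j$. The odd multiples of $\theta_j/2$ in stage $j$ are its \emph{recording times}. Their number lies between $\eta F_j/2$ and $\eta F_j$.

We attach a finite set $Z_\sigma\subset\R^n$ and a vector $e_\sigma$ to each recording time $\sigma$ of stage $j$, in increasing order of $\sigma$. The set $Z_\sigma$ consists of all sums formed with
\begin{itemize}
\item at most $\eta F_i$ of the vectors $g_{i,m}$, with repetition allowed, for each level $i\le j$;
\item any subset of the vectors $e_{\sigma'}$, where $\sigma'<\sigma$ is a recording time of stage $j$.
\end{itemize}
By the choice of $\eta$,
\[
\#Z_\sigma\le2^{\eta F_j}\prod_{i\le j}\binom{N_i+\eta F_i}{\eta F_i}\le e^{F_j/10}.
\]
The $e^{F_j/5}$ or fewer balls of radius $3e^{-3F_j/2}$ centered on $Z_\sigma-Z_\sigma$ cannot cover a segment of length $e^{-F_j}$. So we can choose $e_\sigma$ with
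\begin{equation}\label{e:sep}
|e_\sigma|\le e^{-F_j},\qquad\dist(Z_\sigma,Z_\sigma+e_\sigma)\ge3e^{-3F_j/2}.
\end{equation}

\paragraph{The transport field.}
A \emph{kick of level $j$} consists of a time $\sigma$ and a step function $\bar q(y)$. There are two kinds.
\begin{itemize}
\item There is a \emph{mixing kick} at each odd multiple $\sigma\in\R$ of $\theta_j$. Its function $\bar q$ has period $\theta_j^2$, and takes the values $g_{j,1},\dots,g_{j,N_j}$ on $N_j$ equal subintervals of $[0,\theta_j^2)$. The interval $[\sigma-\theta_j^2,\sigma+\theta_j^2]$ is called a \emph{window} of level $j$.
\item There is a \emph{recording kick} at each recording time $\sigma$ of stage $j$. Its function is $\bar q(y)=\beta(y/\ell_j)\,e_\sigma$.
\end{itemize}
In both cases the jumps of $\bar q$ lie on a lattice of mesh at least $\theta_j^3$. Let $q$ be the convolution of $\bar q$ with a mollifier supported in $(-\theta_j^5,\theta_j^5)$. The \emph{interval} of the kick is $[\sigma-\theta_j^{20},\sigma]$. Let $\kappa(s)$ be the uniform probability density on the part of this interval that lies outside all windows of level greater than $j$. We define
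\[
\tilde b(s,y)=\sum_{\text{all kicks}}\kappa(s)q(y).
\]
For $i>j$, the time $\sigma$ is an even multiple of $\theta_i$. So the windows of level $i$ cover a fraction at most $4\theta_i$ of the interval of the kick. Hence $\kappa\le2\theta_j^{-20}$. The intervals of the kicks of a given level are disjoint. By \eqref{e:scales}, the contribution $\tilde b_{>j}$ of the levels greater than $j$ therefore satisfies
\begin{equation}\label{e:tail}
\|\tilde b_{>j}\|_\infty\le C\sum_{i>j}\theta_i^{-20}e^{-F_i}\le e^{-3F_j/2}.
\end{equation}
In the same way, $|\tilde b|\le\frac12$ and all $y$-derivatives of $\tilde b$ are bounded.

We will use the following observation. For a kick of level $i$ at a time $\sigma>0$,
\begin{equation}\label{e:meet}
\text{if }[\sigma-\theta_i/4,\sigma]\text{ meets stage }j,\text{ then }\theta_i/4\le s_j\le r_j .
\end{equation}
This holds because $\sigma\ge\theta_i/2$.

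\paragraph{The diffusion coefficient.}
If $\sigma$ is a recording time of stage $j$, we call $(\sigma,\sigma+\theta_j/4]$ an \emph{active period}. By \eqref{e:sep}, there is a function $\zeta_\sigma\in C_c^\infty(\R^n;[0,1])$ equal to $0$ within distance $e^{-3F_j/2}$ of $Z_\sigma$, and to $1$ within the same distance of $Z_\sigma+e_\sigma$. During this active period we set
\[
a(s,x,y)=(1-\zeta_\sigma(x))\,a_0(y/\ell_j)+\zeta_\sigma(x)\,a_1(y/\ell_j).
\]
Outside the active periods we set $a=1$.

\subsection{The dissipation time}

\begin{lemma}\label{l:diss}
The dissipation time of $\tilde b(s,v_1)$ satisfies $\tau(k)\le\varrho(k)^2$ for $k\ge e^{F_{j_0}}$.
\end{lemma}

\begin{proof}
Let $e^{F_j}\le|\xi|\le e^{2F_j}$ and write $\theta=\theta_j$. Every time interval of length $3\theta$ contains a window of level $j$, and $3\theta\le\varrho(|\xi|)^2$. So it is enough to show that the evolution \eqref{e:model} across such a window has norm at most $\frac12$.

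Let $\sigma$ be the center of the window, and let $\kappa q$ be its own mixing kick. The kicks of lower level vanish in the window by construction. The other kicks of levels $j$ and $j+1$ have their times at distance at least $\theta/32$ from $\sigma$, so they vanish there too. By \eqref{e:tail} and Duhamel's formula, the remaining levels change the evolution operator by at most $|\xi|e^{-3F_j}\le e^{-F_j}$ in norm.

Up to this error, the operator is $\mathcal H_2\mathcal K\mathcal H_1$. Here $\mathcal K$ is the evolution across the interval of the kick, and $\mathcal H_1,\mathcal H_2$ are Dirichlet heat flows over times at least $\theta^2/2$. Let $\|u_0\|=\|w_0\|=1$, and put $u_1=\mathcal H_1u_0$ and $w_1=\mathcal H_2w_0$. Then $\|\nabla u_1\|+\|\nabla w_1\|\le C/\theta$. We must estimate $\langle\mathcal Ku_1,w_1\rangle$.

If $m(v_1)$ has period $\theta^2$, mean $\bar m$ and $|m|\le1$, an integration by parts gives
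\begin{equation}\label{e:per}
\Big|\int(m-\bar m)h\Big|\le2\theta^2\|\nabla h\|_{L^1}\qquad\text{for }h\in W^{1,1}(\R^d).
\end{equation}
Let $\chi(v_1)$ be a periodic cut-off function which vanishes within distance $\theta^5$ of the jump lattice, equals $1$ beyond distance $2\theta^5$, and satisfies $|\chi'|\le C\theta^{-5}$. It differs from $1$ on a fraction at most $4\theta^2$ of a period. So \eqref{e:per} with $h=|w_1|^2$ gives $\|(1-\chi)w_1\|^2\le C\theta$.

Let $u(s)$ be the solution on the interval of the kick with initial value $u_1$, and let
\[
w(s)=\exp\Big(i\,\xi\cdot q\int_s^\sigma\kappa\Big)\chi w_1 .
\]
Then $\frac{\mathrm d}{\mathrm ds}\langle u,w\rangle=-\langle\nabla u,\nabla w\rangle$. Since $q$ is locally constant where $\chi\ne0$, we have $\|\nabla w\|\le C\theta^{-5}$. The energy estimate gives $\int\|\nabla u\|\dd s\le\theta^{10}$. Hence
\[
|\langle\mathcal Ku_1,\chi w_1\rangle|\le\Big|\int\chi e^{-i\xi\cdot q}\,u_1\overline{w_1}\Big|+C\theta^5\le\frac1{10}+C\theta ,
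\]
by \eqref{e:per} and Lemma~\ref{l:ar}. The norm of the evolution is thus at most $\frac1{10}+C\theta^{1/2}+e^{-F_j}\le\frac12$.
\end{proof}

\subsection{Escape to infinity}

On each interval $[s,\frac12]$ with $s>0$, the coefficients of \eqref{e:sde} have bounded derivatives of all orders in $(x,y)$. So the equation has a unique strong solution.

\begin{lemma}\label{l:escape}
Fix $y\in\R$, and start \eqref{e:sde} from $(0,y)$ at time $s_L$. Then $Y_{1/2}\to+\infty$ in probability as $L\to\infty$.
\end{lemma}

\begin{proof}
We compare $Y$ with a process $\bar Y$ that always reads the correct bit. It starts from $y$ at time $s_L$ and is driven by the same Brownian motion. Its coefficient is $a_\iota(\cdot/\ell_j)$, with $\iota=\beta(\bar Y_\sigma/\ell_j)$, during the active period following a recording time $\sigma$ of stage $j$. Its coefficient is $1$ at all other times. Let $\bar X_s=\int_{s_L}^s\tilde b(s',\bar Y_{s'})\dd s'$, and fix a level $J<L$.

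\medskip\noindent\textsc{Step 1: $\bar Y$ escapes.}
During an active period, $\bar Y+\ell_j\chi_\iota(\bar Y/\ell_j)$ is a martingale. The period has length $\ell_j^2M^2/4$. By \eqref{e:mix}, the increment $D$ of $\bar Y$ over it satisfies, conditionally on the past $\mathcal F_\sigma$,
\[
\E[D\mid\mathcal F_\sigma]=\ell_j\big(\chi_\iota-e^{(M^2/4)\mathcal L_\iota}\chi_\iota\big)(\bar Y_\sigma/\ell_j)\ge c_1\ell_j,\qquad\E[D^2\mid\mathcal F_\sigma]\le C\theta_j .
\]
Outside the active periods, $\mathrm d\bar Y=\sqrt2\dd\mathsf W$. Since martingale increments are orthogonal,
\[
\bar Y_{s_J}\ge y+c\sum_{J\le j<L}F_jr_j+\Xi\qquad\text{with }\E\,\Xi^2\le C .
\]
By \eqref{e:scales}, $\bar Y_{s_J}\to+\infty$ in probability as $L\to\infty$.

\medskip\noindent\textsc{Step 2: the kicks are exact with high probability.}
Consider a kick of level $i$ at a time $\sigma>s_L$. Since $s_L$ is a power of two and $\sigma$ is a multiple of $\theta_i/2$, we have $\sigma-s_L\ge\theta_i/4$. Call the kick \emph{exact} if $\bar Y_\sigma$ is at distance at least $2\theta_i^5$ from its jump lattice, and $|\bar Y_s-\bar Y_\sigma|\le\theta_i^5$ throughout its interval. An exact kick displaces $\bar X$ by exactly $\bar q(\bar Y_\sigma)$.

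A recording time of stage $j$ other than $\sigma$ is at distance at least $\frac12\min(\theta_i,\theta_j)$ from $\sigma$. By \eqref{e:meet}, there is therefore no recording time in $(\sigma-h,\sigma)$, where $h=\theta_i^2/32$. Conditionally on $\mathcal F_{\sigma-h}$, the process $\bar Y$ on this interval is a diffusion in divergence form with a deterministic, uniformly elliptic coefficient. By Aronson's upper bound \cite{aro}, the conditional density of $\bar Y_\sigma$ at $z$ is at most
\[
Ch^{-1/2}\exp\big(-|z-\bar Y_{\sigma-h}|^2/(Ch)\big).
\]
The lattice has mesh at least $\theta_i^3$. So the first condition fails with probability at most $C\theta_i^5(\theta_i^{-3}+h^{-1/2})\le C\theta_i^2$.

By \eqref{e:meet} again, the drift of $\bar Y$ is at most $C/\theta_i$ on the interval of the kick. By Doob's inequality, the second condition fails with probability at most $C\theta_i^{10}$.

There are at most $2s_J/\theta_i$ kicks of level $i$ with time in $(s_L,s_J]$. So the event $\mathcal A$ that all kicks with time in $(s_L,s_J]$ are exact has probability at least
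\[
1-C\sum_is_J\theta_i\ge1-Cs_J .
\]

\medskip\noindent\textsc{Step 3: on $\mathcal A$, the two processes agree.}
Let $s$ lie in the active period following a recording time $\sigma$ of stage $j$, with $J\le j<L$. A kick of level $i\le j$ at a time $\sigma'>\sigma$ satisfies $\sigma'\ge\sigma+\theta_j/2$. If it had begun by time $s$, we would have $\theta_i^{20}\ge\theta_j/4$, while $\theta_i\le4\theta_j^{1/2}$ by \eqref{e:meet}. This is impossible.

So the only kicks of level $i\le j$ that contribute to $\bar X_s$ are those with time in $(s_L,\sigma]$, and they are complete. They consist of recording kicks of stage $j$ and, for each $i\le j$, of at most $s_j/\theta_i\le\eta F_i$ mixing kicks. On $\mathcal A$, their total contribution belongs to $Z_\sigma+\iota e_\sigma$, where $\iota=\beta(\bar Y_\sigma/\ell_j)$. By \eqref{e:tail}, the higher levels contribute at most $e^{-3F_j/2}$. Hence $\zeta_\sigma(\bar X_s)=\iota$, and $a(s,\bar X_s,\cdot)$ is the coefficient used by $\bar Y$.

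By pathwise uniqueness, $(X,Y)$ and $(\bar X,\bar Y)$ coincide until the first time at which these two coefficients differ. Thus $Y_{s_J}=\bar Y_{s_J}$ on $\mathcal A$.

Finally, the drift of $Y$ on $[s_J,\frac12]$ is bounded by a constant depending on $J$ but not on $L$. So $\E|Y_{1/2}-Y_{s_J}|\le C_J$. For every $z\in\R$ we conclude that $\limsup_{L\to\infty}\mathbb P(Y_{1/2}\le z)\le Cs_J$. It remains to let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $\Psi\in C_c^\infty(\R;[0,1])$ equal $1$ on $\{v_1:v\in V\}$. For $0<s\le\frac12$, let $u(s,x,y)=\E\,\Psi(Y_{1/2})$, where \eqref{e:sde} is started from $(x,y)$ at time $s$. This function is smooth in $(x,y)$ and locally Lipschitz in $s$. It solves the backward Kolmogorov equation
\[
\partial_su+\tilde b\cdot\nabla_xu+\partial_y(a\partial_yu)=0 ,
\]
as one sees by mollifying the coefficients in time.

Put $f(t,x,v)=u(-t,x,v_1)$ for $-\frac12\le t<0$, and $f=1$ for $t<-\frac12$. Then $f$ is a continuous solution in $(-1,0)\times\R^n\times V$, with transport field $-\tilde b(-t,v_1)$ and diffusion coefficient $a(-t,x,v_1)$. By duality this field has the same dissipation time as $\tilde b$, which is estimated in Lemma~\ref{l:diss}. By Lemma~\ref{l:escape}, $f(-s_L,0,v)\to0$ as $L\to\infty$, for every $v\in V$.

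We finally pass to the frame \eqref{e:frame}, by a translation in $x$ that vanishes at $t=0$. The new field is bounded by $1$, and the images of the points $(-s_L,0,v)$ still converge to $(0,0,v)$. Since $f$ is continuous, $\inf_{Q_+}f=0$ for all $\omega$ and $V'$.
\end{proof}

\appendix

\section{Appendix: two estimates of the dissipation time}

\begin{proof}[Proof of Proposition~\ref{p:ex}(a)]
Let $u$ solve \eqref{e:model} from time $t_0$, and extend it by zero outside $V$. Write $\xi=|\xi|e$, $r=|\xi|^{-1/3}$ and $u_r(v)=u(v+re)$. Let $\chi$ be a cut-off function which vanishes within distance $2r$ of $\partial V$, equals $1$ beyond distance $3r$, and satisfies $|\nabla\chi|\le1/r$. On its support,
\[
D(t,v):=\xi\cdot\big(b(t,v+re)-b(t,v)\big)\in[\lambda r^{-2},\Lambda r^{-2}].
\]
The function $I(t)=\im\int\chi u_r\bar u$ satisfies $|I|\le\|u\|^2$ and
\[
I'\le-\int\chi D\re(u_r\bar u)+C\|\nabla u\|^2+Cr^{-1}\|u\|\,\|\nabla u\| .
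\]
We have $\|u_r-u\|\le r\|\nabla u\|$. Hardy's inequality in the convex set $V$ gives $\int(1-\chi)|u|^2\le Cr^2\|\nabla u\|^2$. Therefore
\[
I'\le-\tfrac\lambda2r^{-2}\|u\|^2+C\|\nabla u\|^2 .
\]
Since $\int_{t_0}^\infty\|\nabla u\|^2\le\frac12\|u(t_0)\|^2$, we obtain $\int_{t_0}^\infty\|u\|^2\le Cr^2\|u(t_0)\|^2$. As $\|u(t)\|$ is non-increasing, it is halved within a time $Cr^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ex}(b)]
We use the multiplier method of \cite{cg}. Let $\xi=|\xi|e$ with $|\xi|\ge k$, let $\mu\in\R$, and put $q=e\cdot b-\mu$. Set $\eps=k^{-\alpha/4}$, $\delta=ck^{-1/4}$ and
\[
\chi=\sgn(q)\min\big(1,\delta^{-1}\dist(\cdot,\{q=0\})\big).
\]
Since $V$ is convex, $|\nabla\chi|\le1/\delta$. If $c$ is small in terms of the H\"older norm of $b$, then $\chi q\ge\eps$ outside $Z=\{|q|<\eps\}$.

Let $u\in H^1_0(V)$ and $h=(i|\xi|q-\Delta)u\in L^2$. The real part of $\langle h,u\rangle$ and the imaginary part of $\langle h,\chi u\rangle$ give
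\[
\|\nabla u\|^2\le\|h\|\,\|u\|,\qquad k\eps\|u\|^2_{L^2(V\setminus Z)}\le\|h\|\,\|u\|+\delta^{-1}\|\nabla u\|\,\|u\| .
\]
Splitting $u$ at frequency $1/\ell$ gives $\|u\|_{L^2(Z)}\le\ell\|\nabla u\|+C(|Z|\ell^{-d})^{1/2}\|u\|$. We take $\ell$ to be a large multiple of $\mathsf m(\eps)^{1/d}$, so that the last term is at most $\frac12\|u\|$. Combining the three inequalities, we get $\|u\|\le\Theta\|h\|$ for every $\mu$, with
\[
\Theta=C\big(\mathsf m(\eps)^{2/d}+(k\eps)^{-1}+(k\eps\delta)^{-2}\big)\le C\big(\mathsf m(\eps)^{2/d}+k^{-3/4}\big).
\]

It remains to pass from this resolvent bound to decay, as in the Gearhart--Pr\"uss theorem (compare \cite{wei}). Let $u$ solve \eqref{e:model} from time $0$. We apply the bound to the Fourier transform in time of $\un_{(0,t_1)}(t)\sin(\pi t/t_1)\,u(t)$. By Plancherel's identity and the monotonicity of $\|u(t)\|$, we get $\|u(t_1)\|\le\pi\Theta t_1^{-1}\|u(0)\|$. Hence $\tau(k)\le2\pi\Theta$.
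\end{proof}

\end{document}
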